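\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\LU}{\mathrm{LU}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title[Invariants of stabilizer states]{On polynomial invariants of stabilizer states and local unitary equivalence}
\author{Claude}
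\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that polynomial invariants of degree $O(n^2\log n)$ separate the local unitary orbits of $n$-qubit stabilizer states, and that degree $n^{1.02}$ is not enough for large $n$. We also show that the least distance between two such orbits has order $1/n$, and that the separating degree for the local Clifford group has order $\sqrt n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GRB} and \cite{Rai2}, Grassl, R\"otteler and Beth, and Rains, described the polynomial invariants of a system of qubits under local unitary operations. Van den Nest, Dehaene and De Moor evaluated these invariants on stabilizer states in \cite{VDD2}. This gives a complete system of entanglement invariants for such states, with one family in each degree. In \cite{VDD3}, they found a finite complete system for the smaller local Clifford group. It counts $n$-tuples of stabilizer elements, which corresponds to degree $n+1$. Four invariants are enough for $n\leq 8$ by \cite{CLMP}, but an example of Fon-Der-Flaass \cite{FDF} shows that degree two is not enough in general.

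Local unitary equivalence of stabilizer states is strictly coarser than local Clifford equivalence \cite{JCWY}. Claudet and Perdrix described it by operations on graphs in \cite{CP2} and gave a quasi-polynomial algorithm for it in \cite{CP3}. These works do not address the degrees of invariants, and the bounds supplied by general invariant theory grow at least exponentially with $n$ (see \cite{TM}). We know of no earlier polynomial bound for the local unitary group, and of no earlier lower bound tending to infinity for either group.

In this paper, we prove bounds of both kinds. To state them, we need some notation.

Let $\LU$ be the group of operators $U_1\otimes\dots\otimes U_n$ on $(\BC^2)^{\otimes n}$ with $U_i\in U(2)$, and let $\LC$ be the subgroup in which every $U_i$ is a Clifford operator. Let $G$ be one of these groups. A $G$-invariant is a polynomial function $I$ on $\End((\BC^2)^{\otimes n})$ such that $I(U\rho U^*)=I(\rho)$ for all $U\in G$. For a unit vector $\psi$, we write $I(\psi)$ for the value of $I$ at the orthogonal projection onto $\BC\psi$. Thus, the invariants of degree at most $k$ record what can be observed on $k$ copies of a state after one uniformly random element of $G$ has been applied to all of them.

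Let $d_G(n)$ be the least $k\geq0$ such that any two $n$-qubit stabilizer states in different $G$-orbits are distinguished by a $G$-invariant of degree at most $k$.

\begin{problem}
How fast do $d_{\LU}(n)$ and $d_{\LC}(n)$ grow? In particular, is $d_{\LU}(n)$ bounded by a polynomial, and is it bounded by a linear function, as $d_{\LC}(n)$ is?
\end{problem}

The main theorem says that a polynomial bound holds and a linear bound does not.

\begin{theorem}\label{introLU}(Theorem \ref{thmLU})
There is an absolute constant $C$ such that, for all sufficiently large $n$,
\begin{equation*}
n^{1.02}<d_{\LU}(n)\leq Cn^2\log n.
\end{equation*}
\end{theorem}

We do not determine the exact exponent here. The upper bound comes from the fact that two stabilizer states which are very nearly $\LU$-equivalent are exactly $\LU$-equivalent. For $n\geq2$, let $\delta(n)$ be the minimum of $\|U\psi-\phi\|$, where $U\in\LU$ and $\psi,\phi$ are $n$-qubit stabilizer states in different $\LU$-orbits. We determine this quantity up to a constant factor.

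\begin{theorem}\label{introgap}(Theorem \ref{thmgap})
For every $n\geq2$,
\begin{equation*}
\frac{1}{25n}<\delta(n)<\frac{1210}{n}.
\end{equation*}
\end{theorem}

For the local Clifford group, we find the exact order of the degree, which is much smaller than $n$.

\begin{theorem}\label{introLC}(Theorem \ref{thmLC})
For every $n\geq1$,
\begin{equation*}
\sqrt{n/6}-2<d_{\LC}(n)<2.28\sqrt n+3.
\end{equation*}
\end{theorem}

In Section \ref{section2}, we reduce lower bounds for the degrees to questions about integer relations among the words of a binary code. Section \ref{section3} treats the local Clifford group, which is the simpler case. Theorems \ref{introLU} and \ref{introgap} are proved in Section \ref{section4}.

\section{Stabilizer states and relations}\label{section2}

In this section, we collect the facts on stabilizer states that we need, and we introduce the states that will give our examples.

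\subsection{Stabilizer states}\label{subsection2.1}

We write $\ii=\sqrt{-1}$. We call the Pauli matrices $X,Y,Z$ \emph{letters}, and we regard them as an orthonormal basis of $\BR^3$. The group $U(2)$ acts on this space by conjugation. A rotation through an angle $\theta$ about a unit vector $v$ is induced by $\exp(\pm\ii\theta v/2)$. The Clifford operators are those that permute the six signed letters. Modulo scalars they form a group of order $24$, which is transitive on ordered pairs of orthogonal signed letters.

A Pauli operator is an operator $\pm P_1\otimes\dots\otimes P_n$ with $P_i\in\{1,X,Y,Z\}$. A stabilizer state is a unit vector $\psi$ fixed by a group $\CS$ of $2^n$ commuting Pauli operators. For $A\subset\{1,\dots,n\}$, let $\CS_A\subset\CS$ be the subgroup of elements with $P_i=1$ for all $i\notin A$. The reduced state of $\psi$ on $A$ is
\begin{equation}\label{reduced}
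\rho_A=2^{-|A|}\sum_{g\in\CS_A}g.
\end{equation}
Taking $A=\{1,\dots,n\}$, we see that $\langle\psi,g\psi\rangle\in\{0,\pm1\}$ for every Pauli operator $g$. We also see that
\begin{equation}\label{overlap}
|\langle\psi,\phi\rangle|^2\in\{0\}\cup\{2^{-c}\mid c=0,1,2,\dots\}
\end{equation}
for every stabilizer state $\phi$.

For a linear form $\ell$ on a finite $\BF_2$-vector space $V$, let $[\ell]$ be the same function with values in $\{0,1\}\subset\BZ$. By a quadratic function, we mean a polynomial function $V\to\BF_2$ of degree at most two.

\begin{proposition}\label{standard}(\cite{DD}, \cite{VDD1})
\begin{enumerate}
\item Up to a scalar, the stabilizer states are exactly the vectors
\begin{equation*}
\sum_{x\in V}\ii^{[\ell](x)}(-1)^{Q(x)}\,|a+x\rangle,
\end{equation*}
where $V\subset\BF_2^n$ is a subspace, $a\in\BF_2^n$, $\ell\in V^*$, and $Q$ is a quadratic function on $V$.
\item Every stabilizer state is $\LC$-equivalent to a graph state. That is, its group $\CS$ can be assumed to be generated by the operators $X_i\prod_jZ_j^{\Gamma_{ij}}$, where $\Gamma$ is a symmetric matrix over $\BF_2$ with zero diagonal.
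\end{enumerate}
\end{proposition}

Since $2[\ell][\ell']=[\ell]+[\ell']-[\ell+\ell']$, the coefficients in (1) have the form
\begin{equation}\label{phase}
\pm\,\ii^{\,\sum_{\ell\in V^*}a_\ell[\ell](x)},\qquad a_\ell\in\BZ,
\end{equation}
with a sign independent of $x$.

We call a set $A$ \emph{minimal} if $\CS_A\neq1$ and $\CS_B=1$ for every proper subset $B\subset A$. The first part of the next lemma appears in \cite{VDD4}, and the second is due to Claudet and Perdrix \cite{CP1}. We include the short proofs.

\begin{lemma}\label{minimal}
\begin{enumerate}
\item If $A$ is minimal, then $|\CS_A|\in\{2,4\}$. At each $i\in A$, the nonidentity elements of $\CS_A$ all have a letter, and these letters are distinct.
\item Every index $i$ belongs to a minimal set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking the $i$-th factor modulo scalars is a homomorphism $\CS_A\to\BF_2^2$. Its kernel is $\CS_{A\setminus\{i\}}=1$.

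(2) We may assume that $\psi$ is a graph state. Then $\CS_A=1$ if and only if the submatrix $\Gamma[A,A^c]$ has linearly independent rows. Choose a set $A$ of largest size with $i\notin A$ and $\CS_A=1$, and put $A'=A\cup\{i\}$. Suppose that $\CS_{A'}=1$. Then $\Gamma[A',B]$ is invertible for some set $B$ of size $|A|+1$ disjoint from $A'$. Since $\Gamma$ is symmetric, $\CS_B=1$, which contradicts the choice of $A$. Hence $A'$ contains a minimal set, and that set must contain $i$.
\end{proof}

\subsection{Configurations and relations}\label{subsection2.2}

For functions on a finite $\BF_2$-vector space $V$, we put
\begin{equation*}
\langle r,f\rangle=\sum_{x\in V}r(x)f(x),\qquad
\widehat f(\ell)=\frac1{|V|}\sum_{x\in V}(-1)^{\ell(x)}f(x).
\end{equation*}
The norms $\|f\|_1$ and $\|f\|_2$ are taken with respect to the uniform probability measure.

\begin{definition}
A \emph{configuration} is a pair $(V,S)$, where $S\subset V^*\setminus\{0\}$ spans $V^*$.
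\begin{enumerate}
\item We denote by $\CP(S)$ the group of functions $V\to\BR/\BZ$ of the form $\theta_0+\sum_{\ell\in S}\theta_\ell[\ell]$ with $\theta_0,\theta_\ell\in\BR/\BZ$.
\item A \emph{relation} is a function $r:V\to\BZ$ such that $\langle r,1\rangle=0$ and $\langle r,[\ell]\rangle=0$ for all $\ell\in S$. If the latter equalities are only required modulo $4$, we call $r$ a \emph{relation modulo $4$}.
\item The \emph{length} of $r$ is $|r|=\frac12\sum_x|r(x)|$. When a quadratic function $Q$ is given, we call $r$ \emph{odd} if $\langle r,Q\rangle\equiv1\pmod2$.
\end{enumerate}
\end{definition}

Equivalently, a relation is an integer-valued function $r$ such that $\widehat r$ vanishes on $S\cup\{0\}$. Since $\CP(S)$ is a closed subgroup of $(\BR/\BZ)^V$, Pontryagin duality gives
\begin{equation}\label{duality}
F\in\CP(S)\iff\langle r,F\rangle=0\text{ in $\BR/\BZ$ for every relation }r.
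\end{equation}

On $\BF_2^d$, let $x_A$ be the linear form $\sum_{a\in A}x_a$, and let $x^J=\prod_{a\in J}[x_a]$. The monomials $x^J$ form a $\BZ$-basis of the integer-valued functions. Expanding $\prod_{a\in A}(1-2[x_a])$, we get
\begin{equation}\label{expand}
(-1)^{x_A}=\sum_{J\subset A}(-2)^{|J|}x^J,\qquad
[x_A]=\sum_{\emptyset\neq J\subset A}(-2)^{|J|-1}x^J.
\end{equation}

Now let $(V,S)$ be a configuration with $V\neq0$, and let $n\geq3|S|$. Choose a list $\ell_1,\dots,\ell_n$ of elements of $S$ in which each element occurs at least three times. For a quadratic function $Q$ on $V$, we define the stabilizer state
\begin{equation*}
\psi_Q=|V|^{-1/2}\sum_{x\in V}(-1)^{Q(x)}\,|\ell_1(x),\dots,\ell_n(x)\rangle.
\end{equation*}
Pairs of the form $\psi_0,\psi_Q$ were studied by Gross and Van den Nest in \cite{GV}.

\begin{lemma}\label{criterion}
\begin{enumerate}
\item If $\psi_0$ and $\psi_Q$ are $\LU$-equivalent, then $Q/2\in\CP(S)$, and hence there is no odd relation. If they are $\LC$-equivalent, then the coefficients $\theta_\ell$ of $Q/2$ can be chosen in $\frac14\BZ/\BZ$.
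\item If there is no odd relation of length at most $k$, then all $\LU$-invariants of degree at most $k$ agree on $\psi_0$ and $\psi_Q$.
\item If there is no odd relation modulo $4$ of length at most $k$, then all $\LC$-invariants of degree at most $k$ agree on $\psi_0$ and $\psi_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $U\psi_0=\psi_Q$. Given $i$, choose $j\neq i$ with $\ell_j=\ell_i$. This form is nonzero and occurs a third time, so both reduced states on $\{i,j\}$ equal $\frac14(1+Z\otimes Z)$. It follows that $U_iZU_i^*=\pm Z$. Hence $U_i=D_iX^{a_i}$ with $D_i$ diagonal. The operator $\bigotimes X^{a_i}$ preserves the common support of the two states, so it fixes $\psi_0$. Therefore $(\bigotimes D_i)\psi_0=\psi_Q$, which says that $Q/2\in\CP(S)$. If $U_i$ is a Clifford operator, then the ratio of the diagonal entries of $D_i$ is a power of $\ii$.

(2) An $\LU$-invariant is fixed by the diagonal elements of $\LU$. Thus, if its degree is at most $k$, it is a linear combination of monomials $\prod_{j=1}^{k'}\rho_{u_jv_j}$ in the matrix entries, where $k'\leq k$, $u_j,v_j\in\{0,1\}^n$, and $\sum u_j=\sum v_j$ in $\BZ^n$. Such a monomial vanishes on both states unless the $u_j,v_j$ are the images of points $x_j,y_j\in V$. In that case $r=\sum_j(1_{x_j}-1_{y_j})$ is a relation of length at most $k$. The two values of the monomial then differ by the factor $(-1)^{\langle r,Q\rangle}=1$.

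(3) Use the diagonal elements of $\LC$ in the same argument. They give $\sum u_j\equiv\sum v_j\pmod4$.
\end{proof}

\section{Separating invariants for the local Clifford group}\label{section3}

In this section, we show that $d_{\LC}(n)$ has order $\sqrt n$.

\subsection{A weighted count of an orbit}\label{subsection3.1}

We count the states in an orbit with a weight that depends on their overlap with a fixed state. Comparing one large term with the order of a group goes back to the work of Lov\'asz \cite{Lov} and M\"uller \cite{Mul} on edge reconstruction. Our weight vanishes on an initial segment of a geometric progression. The same Vandermonde device is used for weighted counts of hermitian lattices in \cite[Section 4.1]{Cho}.

\begin{proposition}\label{LCupper}
If $\prod_{j=1}^{k-1}(2^j-1)>6^n$, then $d_{\LC}(n)\leq k$.
\end{proposition}

\begin{proof}
Fix a stabilizer state $\psi$, and define
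\begin{equation*}
w(t)=t\prod_{j=1}^{k-1}(1-2^jt),\qquad
I(\rho)=\sum_{U}w\bigl(\langle\psi,U\rho U^*\psi\rangle\bigr),
\end{equation*}
where $U$ runs over the $24^n$ elements of $\LC$ modulo scalars. This is an $\LC$-invariant of degree at most $k$.

Let $\phi$ be any stabilizer state, and put $t_U=|\langle\psi,U\phi\rangle|^2$. Averaging $|\phi\rangle\langle\phi|$ over conjugation by Pauli operators gives $2^{-n}$ times the identity. Hence $\sum_Ut_U=12^n$. By \eqref{overlap}, every $t_U\neq1$ is either a zero of $w$ or at most $2^{-k}$, and so it satisfies $0\leq w(t_U)\leq t_U$. Therefore
\begin{equation*}
0\leq I(\phi)-M(\phi)w(1)\leq12^n,\qquad M(\phi)=\#\{U\mid t_U=1\}.
\end{equation*}
We have $M(\psi)\geq|\CS|=2^n$, and $M(\phi)=0$ if $\phi$ is not $\LC$-equivalent to $\psi$. Since $|w(1)|>6^n$, it follows that $I(\phi)\neq I(\psi)$ for such $\phi$.
\end{proof}

\subsection{The order of $d_{\LC}(n)$}\label{subsection3.2}

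For the lower bound, we construct a configuration in which every odd relation modulo $4$ gives a matrix of large rank.

\begin{proposition}\label{LClower}
If $m\geq1$ and $n\geq3(2m^2+m-1)$, then $d_{\LC}(n)\geq m$.
\end{proposition}

\begin{proof}
Let $V=\BF_2^{2m}$, and let $E_j=\{2j-1,2j\}$ for $1\leq j\leq m$. Let $S$ consist of the forms $x_A$, where $A$ is a singleton, a pair different from all the $E_j$, or one of the sets $E_1\cup E_j$ with $j\geq2$. Then $|S|=2m^2+m-1$. Put $Q=x_1x_2$.

For $F:V\to\BR/\BZ$, consider the sum of the coefficients of $x^{E_1},\dots,x^{E_m}$ in its monomial expansion. This sum is $\frac12$ for $F=Q/2$. By \eqref{expand}, it is $0$ for $F=\frac14[x_A]$ with $x_A\in S$, because $A$ contains an even number of the $E_j$. By Lemma \ref{criterion} (1), the states $\psi_0$ and $\psi_Q$ are not $\LC$-equivalent.

Let $r$ be an odd relation modulo $4$, and write $\mu_J=\langle r,x^J\rangle$. The singletons give $\mu_{\{a\}}\equiv0\pmod4$. By \eqref{expand}, the pairs then show that $\mu_J$ is even for every pair $J$ other than the $E_j$. The remaining forms give $\mu_{E_j}\equiv\mu_{E_1}\equiv1\pmod2$. Hence the matrix $\sum_xr(x)\,x\,{}^tx$ over $\BF_2$ is a permutation matrix of size $2m$. Each summand has rank at most one, so $r$ has at least $2m$ points in its support, and $|r|\geq m$. Now apply Lemma \ref{criterion} (3) with $k=m-1$.
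\end{proof}

\begin{theorem}\label{thmLC}
For every $n\geq1$, we have $\sqrt{n/6}-2<d_{\LC}(n)<2.28\sqrt n+3$.
\end{theorem}

\begin{proof}
Let $k=\lceil\sqrt{2n\log_26}\,\rceil+2$. Then $k<2.28\sqrt n+3$ and
\begin{equation*}
\prod_{j=1}^{k-1}(2^j-1)\geq2^{(k-1)(k-2)/2}>6^n,
\end{equation*}
so Proposition \ref{LCupper} gives the upper bound. The lower bound is trivial for $n<24$. For $n\geq24$, use Proposition \ref{LClower} with $m=\lfloor\sqrt{n/6}\rfloor-1$.
\end{proof}

\section{Separating invariants for the local unitary group}\label{section4}

The overlaps along an $\LU$-orbit vary continuously, so the weight of Section \ref{subsection3.1} is no longer available. In this section, we first show that the overlaps between different orbits stay away from $1$. We then construct the examples for the opposite bounds, and finally deduce the two theorems.

\subsection{Small phase functions}\label{subsection4.1}

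The following lemma handles diagonal operators. Its proof adapts the self-correction argument used to test Reed--Muller codes in \cite{AKKLR}. A variance estimate gives the threshold of order $1/n$.

\begin{lemma}\label{rounding}
Let $(V,S)$ be a configuration with $|S|\leq n$, where $n\geq1$. Let
\begin{equation*}
F=P+\frac14\sum_{\ell\in V^*}a_\ell[\ell],\qquad P\in\CP(S),\quad a_\ell\in\BZ,
\end{equation*}
and let $f:V\to[-\frac12,\frac12]$ be a lift of $F$. If $\|f\|_2<1/(32n)$, then $F\in\CP(S)$.
\end{lemma}

\begin{proof}
Put $\eta=\|f\|_2$. We may assume that $\eta>0$. Let $N=2^t$ be the least power of two with $N\geq\max(8,2n+2)$. Then $N\leq8n$, so $N\eta<\frac14$.

Let $h:\BF_2^t\to V$ be a linear map. Call a linear form $\lambda$ on $\BF_2^t$ \emph{free for $h$} if $\lambda\neq\ell\circ h$ for all $\ell\in S\cup\{0\}$. Such a form exists because $N>n+1$. Define
\begin{equation*}
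\Delta_{h,\lambda}f(x)=\sum_{u\in\BF_2^t}(-1)^{\lambda(u)}f(x+hu).
\end{equation*}
If $\lambda$ is free, then $\Delta_{h,\lambda}$ kills the constants and the functions $[\ell]$ with $\ell\in S$. For any other $\ell$, the values of $\Delta_{h,\lambda}[\ell]$ lie in $\{0,\pm N/2\}\subset4\BZ$. Therefore
\begin{equation}\label{integer}
\Delta_{h,\lambda}f(x)\in\BZ\quad\text{for all $x$, whenever $\lambda$ is free for $h$}.
\end{equation}

Now choose $h$ uniformly at random. For fixed $x$, the points $x+hu$ with $u\neq0$ are uniformly distributed and pairwise independent. Hence
\begin{equation*}
R_x(h)=\sum_{u\neq0}|f(x+hu)|
\end{equation*}
has mean at most $N\eta<\frac14$ and variance at most $N\eta^2$. Since $|f(x)|$ is the distance from $f(x)$ to $\BZ$, \eqref{integer} gives $|f(x)|\leq R_x(h)$ for every $h$. In particular, $|f(x)|<\frac14$.

Let $B_h=\{x\in V\mid |f(x)|+R_x(h)\geq1\}$ and $p=4N\eta^2$. Chebyshev's inequality gives
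\begin{equation}\label{bad}
\Pr_h(x\in B_h)\leq p\quad\text{for every }x\in V.
\end{equation}
Note that $4Np<1$. Also, by \eqref{integer}, the function $\Delta_{h,\lambda}f$ vanishes outside $B_h$ for every free $\lambda$.

Fix $\ell\notin S\cup\{0\}$. We claim that $\widehat f(\ell)=0$. The form $\ell\circ h$ fails to be free with probability at most $(n+1)/N\leq\frac12$. By \eqref{bad} and Markov's inequality, $|B_h|>3p|V|$ with probability at most $\frac13$. So we can fix $h$ such that $\ell\circ h$ is free and $|B_h|\leq3p|V|$. Put $g=\Delta_{h,\ell\circ h}f$.

Given $x\in V$, choose a second linear map $h'$ such that
\begin{equation*}
x+h'u\notin B_h\ \text{ for all }u\neq0,\qquad
x+hu\notin B_{h'}\ \text{ for all }u.
\end{equation*}
This is possible, since a random $h'$ fails with probability at most $3Np+Np<1$. Let $\lambda'$ be free for $h'$. The first condition gives $g(x)=\Delta_{h',\lambda'}g(x)$, and the second gives
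\begin{equation*}
\Delta_{h',\lambda'}g(x)=\sum_u(-1)^{\ell(hu)}\Delta_{h',\lambda'}f(x+hu)=0.
\end{equation*}
Thus $g=0$. Since $\widehat g(\ell)=N\widehat f(\ell)$, the claim follows.

Consequently, $f$ is a real linear combination of $1$ and the functions $[\ell]$ with $\ell\in S$.
\end{proof}

\subsection{Approximate equivalence}\label{subsection4.2}

For exact equivalences, the reduction to diagonal operators is due to Gross and Van den Nest \cite{GV} and to Zeng, Cross and Chuang \cite{ZCC}. It rests on the method of minimal supports of \cite{Rai1} and \cite{VDD4}. In this subsection, we prove an approximate version which loses only a constant factor.

\begin{proposition}\label{rigid}
Let $\psi,\phi$ be $n$-qubit stabilizer states, and let $\epsilon=1/(25n)$. If $\|U\psi-\phi\|\leq\epsilon$ for some $U\in\LU$, then $\psi$ and $\phi$ are $\LU$-equivalent.
\end{proposition}

\begin{proof}
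We use induction on $n$. Let $\CS$ and $\CS'$ be the stabilizer groups of $\psi$ and $\phi$.

\emph{Step 1. The minimal sets agree.} For a set $A$, put $m=|\CS_A|$ and $m'=|\CS'_A|$. The projection $\Pi'_A=\frac1{m'}\sum_{g'\in\CS'_A}g'$ fixes $\phi$. Writing $U_A=\bigotimes_{i\in A}U_i$, we obtain
\begin{equation}\label{trace}
1-\epsilon^2\leq\|\Pi'_AU\psi\|^2=\Tr(U_A\rho_AU_A^*\,\Pi'_A),
\end{equation}
where the trace is taken on the qubits in $A$. By \eqref{reduced}, the operator norm of $\rho_A$ is $2^{-|A|}m$, while $\Tr\Pi'_A=2^{|A|}/m'$. Hence $m/m'\geq1-\epsilon^2>\frac12$. As $m$ and $m'$ are powers of two, $m\geq m'$. By symmetry, $m=m'$.

Suppose that some minimal set has $|A|=2$ and $m=4$. Then each of the two states is the product of a maximally entangled pair on $A$ and a stabilizer state on $A^c$. The two pairs are $\LU$-equivalent. The absolute value of the overlap of the remaining factors of $U\psi$ and $\phi$ is at least $|\langle U\psi,\phi\rangle|$. After adjusting a phase, we conclude by induction. So from now on we assume that $|A|\geq3$ for every minimal set with $m=4$.

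\emph{Step 2. Letters are nearly preserved.} Let $A$ be minimal. For $1\neq g\in\CS_A$, put
\begin{equation*}
\tau(g)=\sum_{1\neq g'\in\CS'_A}2^{-|A|}\Tr(U_AgU_A^*\,g').
\end{equation*}
By \eqref{reduced} and \eqref{trace}, we have $1+\sum_{g\neq1}\tau(g)\geq m(1-\epsilon^2)$. Let $g_i$ be the letter of $g$ at $i$, and let $v_i=U_ig_iU_i^*$, a unit vector in $\BR^3$. For every $i\in A$,
\begin{equation*}
\tau(g)\leq\sum_{g'\neq1}\prod_{j\in A}|v_j\cdot g'_j|\leq\max_{P\in\{X,Y,Z\}}|v_i\cdot P|\leq1.
\end{equation*}
The middle inequality is clear if $m=2$. If $m=4$, it follows from Lemma \ref{minimal} (1) and the Cauchy--Schwarz inequality, applied at two indices different from $i$. Since there are $m-1$ terms $\tau(g)$, each of them is at least $1-m\epsilon^2\geq1-4\epsilon^2>\cos3\epsilon$. Thus $v_i$ makes an angle of at most $3\epsilon$ with a signed letter.

Let $\Sigma_i$ be the set of all letters at $i$ of elements of the groups $\CS_A$ with $A$ minimal. It is nonempty by Lemma \ref{minimal} (2). Replace $\psi$ and $\phi$ by suitable $\LC$-equivalent states, and change $U$ accordingly. We may then assume that $Z\in\Sigma_i$, that $U_i$ moves $Z$ through an angle of at most $3\epsilon$, and, when $|\Sigma_i|\geq2$, that the same holds for a second letter. It follows that
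\begin{equation*}
U_i=\exp(\ii H_i)D_i,\qquad\|H_i\|\leq5\epsilon,
\end{equation*}
where $H_i$ and $D_i$ are as follows.

$\bullet$ If $\Sigma_i=\{Z\}$, then $H_i\in\BR X+\BR Y$ and $D_i$ is diagonal. Here $\exp(\ii H_i)$ induces the shortest rotation taking $Z$ to $U_iZU_i^*$.

$\bullet$ If $|\Sigma_i|\geq2$, then $H_i\in\BR X+\BR Y+\BR Z$ and $D_i$ is a scalar. Indeed, a rotation through at most $3\epsilon$ restores $Z$, and a further rotation about $Z$ through at most $6\epsilon$ restores the second letter.

\emph{Step 3. Reduction to a diagonal operator.} Put $D=\bigotimes D_i$ and $H=\sum H_i$, with $H_i$ acting on the $i$-th qubit. Then $U=\exp(\ii H)D$ and $\|H\|\leq\frac15$. In particular,
\begin{equation*}
\|D\psi-\phi\|\leq\epsilon+\|H\|<\tfrac14.
\end{equation*}
Let $\CM$ be the group generated by the $\CS_A$ with $A$ minimal, and let $\Pi$ be the projection onto its fixed space. The operator $D$ commutes with $\CM$, so $\Pi D\psi=D\psi$. For $g\in\CM$, it follows that $\|g\phi-\phi\|<\frac12$. As $\langle\phi,g\phi\rangle\in\{0,\pm1\}$, this forces $g\phi=\phi$. Hence $\Pi\phi=\phi$.

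Each one-qubit Pauli operator occurring in $H$ anticommutes with some element of $\CM$. Therefore $\Pi H\phi=0$. We have
\begin{equation*}
\|\exp(-\ii H)\phi-D\psi\|\leq\epsilon
\end{equation*}
and
\begin{equation*}
\|\exp(-\ii H)\phi-\phi+\ii H\phi\|\leq\tfrac12\|H^2\phi\|\leq\tfrac1{10}\|H\phi\|.
\end{equation*}
Applying $1-\Pi$ to the two vectors, we find $\|H\phi\|\leq\epsilon+\frac1{10}\|H\phi\|$. Consequently,
\begin{equation}\label{diagonal}
\|D\psi-\phi\|\leq\epsilon+\|H\phi\|\leq3\epsilon.
\end{equation}

\emph{Step 4. The diagonal case.} By Proposition \ref{standard} (1), the supports of $\psi$ and $\phi$ are affine subspaces $C$ and $C'$. If they were different, we would have
\begin{equation*}
|\langle D\psi,\phi\rangle|\leq\frac{|C\cap C'|}{\sqrt{|C||C'|}}\leq\frac1{\sqrt2},
\end{equation*}
contrary to \eqref{diagonal}. After applying the same product of $X$'s to both states, we may assume that the common support is a subspace $V$. Let $S$ be the set of nonzero coordinate forms on $V$.

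By \eqref{phase}, the ratio of the coefficients of $D\psi$ and $\phi$ is $\exp(2\pi\ii F)$, with $F$ as in Lemma \ref{rounding}. Since $|\exp(2\pi\ii t)-1|\geq4|t|$ for $|t|\leq\frac12$, the lift $f$ satisfies
\begin{equation*}
\|f\|_2\leq\frac{3\epsilon}4<\frac1{32n}.
\end{equation*}
So $F\in\CP(S)$. This means that a diagonal element of $\LU$ takes $\phi$ to $D\psi$.
\end{proof}

\subsection{Configurations with long odd relations}\label{subsection4.3}

In this subsection, we construct inequivalent states which are hard to distinguish. We begin with a small example, and then join enlarged copies of it.

Let $V_0=\BF_2^7$ and $B=\{3,4,5,6,7\}$, and put
\begin{gather*}
S_0=\{x_A\mid |A|\in\{1,5\},\ A\neq B\},\qquad Q_0=\sum_{a<b}x_ax_b,\\
\alpha_0=x_{\{1,2,3\}},\qquad\beta_0=x_B.
\end{gather*}
The set $S_0\cup\{\beta_0\}$ underlies the $28$-qubit example of Tsimakuridze and G\"uhne \cite{TG} of states that are $\LU$-equivalent but not $\LC$-equivalent.

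\begin{lemma}\label{seven}
The configuration $(V_0,S_0)$ has a relation which is odd for $Q_0$. Moreover, every relation $r$ satisfies
\begin{equation*}
\langle r,[\alpha_0]\rangle\equiv2\langle r,Q_0\rangle\pmod4,\qquad
\langle r,[\beta_0]\rangle\equiv4\langle r,Q_0\rangle\pmod8.
\end{equation*}
\end{lemma}

\begin{proof}
Let $r$ be a relation. Put $\mu_J=\langle r,x^J\rangle$ and $M_j=\sum_{|J|=j}\mu_J$. Then $\mu_J=0$ for $|J|\leq1$, and $M_2\equiv\langle r,Q_0\rangle\pmod2$. Summing \eqref{expand} over all sets of size five, we get
\begin{equation*}
\langle r,[\beta_0]\rangle=\sum_{|A|=5}\langle r,[x_A]\rangle=-20M_2+24M_3-24M_4+16M_5.
\end{equation*}
This proves the second congruence.

There are six sets $A\supset\{1,2,3\}$ of size five. For each of them, $\langle r,[x_A]\rangle=0$ implies that $\sum_{J\subset A,|J|=2}\mu_J$ is even. A pair with two, one or no elements in $\{1,2,3\}$ lies in six, three or one of these sets, respectively. Adding the six congruences gives
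\begin{equation*}
M_2\equiv\mu_{\{1,2\}}+\mu_{\{1,3\}}+\mu_{\{2,3\}}\pmod2.
\end{equation*}
By \eqref{expand}, this is the first congruence.

Finally, suppose that there is no odd relation. By \eqref{duality}, we have $Q_0/2\in\CP(S_0)$. For $|A|=5$, let $\theta_A$ be the coefficient of $[x_A]$ in an expression for $Q_0/2$, with $\theta_B=0$. Comparing the coefficients of $x^J$, we obtain the following equations in $\BR/\BZ$:
\begin{equation}\label{coeff}
-2\sum_{A\supset J}\theta_A=\tfrac12\quad(|J|=2),\qquad
4\sum_{A\supset J}\theta_A=0\quad(|J|=3).
\end{equation}
Put $t_{ab}=4\theta_{\{a,b\}^c}$. By \eqref{coeff}, the sum of the $t_{ab}$ over the pairs in any set of size four or five is zero. Subtracting, we get $\sum_{b\in I}t_{ab}=0$ whenever $|I|=4$ and $a\notin I$. Changing one element of $I$ shows that $t_{ab}$ does not depend on $b$. Hence all the $t_{ab}$ equal $t_{12}=4\theta_B=0$. Now add the $21$ equations in \eqref{coeff} with $|J|=2$. The left side is $-20\sum_A\theta_A=0$, and the right side is $\frac12$. This is a contradiction.
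\end{proof}

\begin{lemma}\label{glue}
For $j=1,2$, let $(V_j,S_j)$ be a configuration, and let $0\neq\gamma_j\in V_j^*$. Let
\begin{equation*}
V=\{(y_1,y_2)\in V_1\times V_2\mid\gamma_1(y_1)=\gamma_2(y_2)\},
\end{equation*}
and let $S$ consist of the pullbacks of the elements of $S_1$ and $S_2$. Then $(V,S)$ is a configuration. For $r:V\to\BZ$, let $r_j$ be obtained by summing $r$ over the fibers of $V\to V_j$. Then $|r_j|\leq|r|$. As $r$ runs over the relations, $(r_1,r_2)$ runs over all pairs of relations with
\begin{equation*}
\langle r_1,[\gamma_1]\rangle=\langle r_2,[\gamma_2]\rangle.
\end{equation*}
\end{lemma}

\begin{proof}
Both projections are surjective, so the pullbacks are nonzero. They span $V^*$ because $V\subset V_1\times V_2$. The inequality for the lengths is clear. By definition, $r$ is a relation if and only if $r_1$ and $r_2$ are, and the displayed equality holds because $\gamma_1=\gamma_2$ on $V$.

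Conversely, let $r_1,r_2$ be relations satisfying the equality. For each $c\in\BF_2$, the sums of $r_1$ over $\gamma_1^{-1}(c)$ and of $r_2$ over $\gamma_2^{-1}(c)$ agree. So there is an integer matrix indexed by $\gamma_1^{-1}(c)\times\gamma_2^{-1}(c)$ with row sums $r_1$ and column sums $r_2$. These two matrices define $r$.
\end{proof}

We call this operation gluing along $\gamma_1$ and $\gamma_2$.

\begin{proposition}\label{chain}
For every $s\geq2$, there are a configuration $(V,S)$ with $|S|<2^{s+6}$, a quadratic function $Q$, and a nonzero form $\beta\in V^*$ with the following properties. There is an odd relation, and every relation $r$ satisfies
\begin{equation}\label{level}
\langle r,[\beta]\rangle\equiv2^s\langle r,Q\rangle\pmod{2^{s+1}}.
\end{equation}
\end{proposition}

\begin{proof}
The case $s=2$ is Lemma \ref{seven}. Suppose that $(V,S,Q,\beta)$ has been constructed for $s$.

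Let $W=V_0\times\BF_2^{s-1}$, with coordinates $(x,u)$. Let $S_W$ consist of all nonzero forms on $W$ except the forms $\ell+u_1$ with $\ell\in V_0^*\setminus(S_0\cup\{0\})$. This set contains all the coordinate forms, and $|S_W|<2^{s+6}$. By the description of relations in terms of Fourier transforms, the relations of $(W,S_W)$ are exactly the functions
\begin{equation*}
r'(x,u)=(-1)^{u_1}r_0(x),
\end{equation*}
where $r_0$ is a relation of $(V_0,S_0)$. For every $\ell\in V_0^*$, we have $\langle r',[\ell+u_1]\rangle=2^{s-1}\langle r_0,[\ell]\rangle$. Hence Lemma \ref{seven} gives
\begin{equation}\label{scaled}
\begin{split}
\langle r',[\alpha_0+u_1]\rangle&\equiv2^s\langle r_0,Q_0\rangle\pmod{2^{s+1}},\\
\langle r',[\beta_0+u_1]\rangle&\equiv2^{s+1}\langle r_0,Q_0\rangle\pmod{2^{s+2}}.
\end{split}
\end{equation}

Glue $(V,S)$ and $(W,S_W)$ along $\beta$ and $\alpha_0+u_1$. The result has fewer than $2^{s+7}$ forms. Take the pullback of $Q$ as the new quadratic function, and the pullback of $\beta_0+u_1$ as the new form. A relation of the glued configuration gives a pair $(r,r')$. By \eqref{level} and the first line of \eqref{scaled}, this pair satisfies $\langle r,Q\rangle\equiv\langle r_0,Q_0\rangle\pmod2$. The second line of \eqref{scaled} is then the required congruence for $s+1$.

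To obtain an odd relation, start with odd relations $r$ and $r_0$. Then $\langle r,[\beta]\rangle=2^sa$ and $\langle r',[\alpha_0+u_1]\rangle=2^sb$ with $a$ and $b$ odd. By Lemma \ref{glue}, the pair $(br,ar')$ comes from a relation, and this relation is odd.
\end{proof}

The congruence \eqref{level} already forces every odd relation to have length at least $2^s$, which is proportional to the bound on $|S|$. To go beyond linear length, we use the following consequence of the hypercontractive inequality.

\begin{proposition}\label{hyper}(\cite[Theorem 9.22]{OD})
Let $f:\BF_2^d\to\BR$ be a linear combination of the characters $(-1)^{x_A}$ with $|A|\leq j$. Then $\|f\|_2\leq e^j\|f\|_1$.
\end{proposition}

\begin{proposition}\label{long}
For all sufficiently large $d$, there are a configuration with fewer than $2^{d+6}$ forms and a quadratic function on it such that odd relations exist, and all of them have length at least $2^{1.023d}$.
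\end{proposition}

\begin{proof}
Put $j=\lfloor d/30\rfloor$ and $s=d-j-1$. Let $W=\BF_2^d\times\BF_2$, with coordinates $(x,u)$, and let $\sigma=x_1+\dots+x_d$. Let $S_W$ consist of all nonzero forms on $W$ except $\sigma+u$ and the forms $x_A+u$ with $|A|\leq j$. This set spans $W^*$.

The relations of $(W,S_W)$ are the functions $r'=(-1)^ug(x)$, where $g$ is integer-valued and has the form
\begin{equation*}
g=f+c(-1)^\sigma,
\end{equation*}
with $c\in\BR$ and $f$ as in Proposition \ref{hyper}. By \eqref{expand}, the coefficient of $x^J$ in $g$ is $(-2)^{j+1}c$ if $|J|=j+1$, and it is $(-2)^j(\widehat f(x_J)+c)$ if $|J|=j$. These coefficients are integers. Thus $b=2^{j+1}c$ is an integer, and
\begin{equation}\label{terminal}
\langle r',[\sigma+u]\rangle=-2^dc=-2^sb.
\end{equation}
The value $b=1$ is attained by $g=2^{-j-1}\sum_{|J|>j}(-2)^{|J|}x^J$.

Suppose that $b$ is odd. Then $2^j\widehat f(x_J)\in\frac12+\BZ$ for every $J$ of size $j$. Parseval's identity gives
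\begin{equation*}
\|f\|_2\geq2^{-j-1}\binom dj^{1/2}.
\end{equation*}
Since $|c|=|\widehat g(\sigma)|\leq\|g\|_1$, we also have $\|f\|_1\leq2\|g\|_1$. By Proposition \ref{hyper},
\begin{equation*}
|r'|=2^d\|g\|_1\geq2^{d-2}(2e)^{-j}\binom dj^{1/2}.
\end{equation*}
By Stirling's formula, the right side is $2^{(1+\kappa+o(1))d}$, where
\begin{equation*}
\kappa=\frac12\Bigl(\frac1{30}\log_230+\frac{29}{30}\log_2\frac{30}{29}\Bigr)-\frac{\log_2(2e)}{30}>0.1054-0.0815=0.0239.
\end{equation*}
Hence $|r'|\geq2^{1.023d}$ for large $d$.

Now glue the configuration of Proposition \ref{chain} to $(W,S_W)$ along $\beta$ and $\sigma+u$, and pull back $Q$. The number of forms is less than $2^{s+6}+2^{d+1}<2^{d+6}$. By \eqref{level} and \eqref{terminal}, a relation is odd if and only if its image $r'$ on $W$ has odd $b$. Lemma \ref{glue} therefore gives the bound on the length. As in the previous proof, an odd relation exists, because suitable odd multiples of an odd relation of $(V,S)$ and of the relation with $b=1$ can be glued.
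\end{proof}

\subsection{Distances and degrees}\label{subsection4.4}

We now combine the results of the preceding subsections.

\begin{theorem}\label{thmgap}
For every $n\geq2$, we have $1/(25n)<\delta(n)<1210/n$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{rigid}. Multiplying $U$ by a scalar shows that $\delta(n)\leq\sqrt2$, which proves the upper bound for $n<768$.

For $n\geq768$, choose $s\geq2$ with $192\cdot2^s\leq n<384\cdot2^s$, and take the configuration of Proposition \ref{chain}. By Lemma \ref{criterion} (1), the $n$-qubit states $\psi_0$ and $\psi_Q$ are not $\LU$-equivalent. On the other hand, \eqref{level} and \eqref{duality} show that
\begin{equation*}
\frac Q2-\frac{[\beta]}{2^{s+1}}\in\CP(S).
\end{equation*}
So there is a diagonal $D\in\LU$ such that the ratio of each coefficient of $D\psi_0$ to the corresponding coefficient of $\psi_Q$ is $1$ or $\exp(-\pi\ii/2^s)$. Therefore
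\begin{equation*}
\|D\psi_0-\psi_Q\|\leq\frac\pi{2^s}<\frac{384\pi}n<\frac{1210}n.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thmLU}
There is an absolute constant $C$ such that $d_{\LU}(n)\leq Cn^2\log n$ for every $n\geq2$. For all sufficiently large $n$, we have $d_{\LU}(n)>n^{1.02}$.
\end{theorem}

\begin{proof}
Put $\epsilon=1/(25n)$, and fix a stabilizer state $\psi$. Let $T_m$ be the Chebyshev polynomial of degree $m$. Define
\begin{equation*}
w(t)=T_m\Bigl(\frac t{1-\epsilon^2/2}\Bigr)^2,\qquad
I(\rho)=\int_{SU(2)^n}w\bigl(\langle\psi,U\rho U^*\psi\rangle\bigr)\,dU,
\end{equation*}
where $dU$ is the Haar probability measure. Then $I$ is an $\LU$-invariant of degree at most $2m$.

Let $\phi$ be a stabilizer state which is not $\LU$-equivalent to $\psi$. Since $\LU$ contains the scalars of absolute value one, Proposition \ref{rigid} gives
\begin{equation*}
|\langle\psi,U\phi\rangle|^2\leq|\langle\psi,U\phi\rangle|\leq1-\epsilon^2/2
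\end{equation*}
for all $U$. As $|T_m|\leq1$ on $[0,1]$, it follows that $I(\phi)\leq1$.

Next, we estimate $I(\psi)$. For $0<t\leq1$, the set of $U_i\in SU(2)$ with $\|U_i-1\|\leq t$ is a cap in the $3$-sphere of angular radius at least $t$. Its measure is at least $\frac2\pi\int_0^t\sin^2\theta\,d\theta\geq(t/2)^3$. If $\|U_i-1\|\leq\epsilon/(2n)$ for all $i$, then $\|U\psi-\psi\|\leq\epsilon/2$, and so
\begin{equation*}
\frac{|\langle\psi,U\psi\rangle|^2}{1-\epsilon^2/2}\geq\frac{1-\epsilon^2/4}{1-\epsilon^2/2}\geq1+\frac{\epsilon^2}4.
\end{equation*}
We have $T_m(1+y)\geq\frac12(1+\sqrt y)^m$ for $y\geq0$, and $w\geq0$ on $\BR$. Hence
\begin{equation*}
I(\psi)\geq\frac14\Bigl(\frac\epsilon{4n}\Bigr)^{3n}\Bigl(1+\frac\epsilon2\Bigr)^{2m}\geq\frac14(100n^2)^{-3n}\exp\Bigl(\frac m{50n}\Bigr).
\end{equation*}
This exceeds $1$ as soon as $m>50n\bigl(\log4+3n\log(100n^2)\bigr)$. For such $m$, we have $I(\psi)>I(\phi)$, and the upper bound follows.

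For the lower bound, choose $d$ with $192\cdot2^d\leq n<384\cdot2^d$, and take the configuration of Proposition \ref{long}. By Lemma \ref{criterion} (1) and (2), the $n$-qubit states $\psi_0$ and $\psi_Q$ lie in different $\LU$-orbits, but all $\LU$-invariants of degree less than $2^{1.023d}$ agree on them. Therefore
\begin{equation*}
d_{\LU}(n)\geq(n/384)^{1.023}>n^{1.02}
\end{equation*}
for large $n$.
\end{proof}

\begin{remark}
The invariants $I$ in Proposition \ref{LCupper} and Theorem \ref{thmLU} depend only on $\psi$. So, for either group, a single explicit invariant of the stated degree distinguishes the orbit of $\psi$ from the orbits of all inequivalent stabilizer states.
\end{remark}

\begin{remark}
The exact order of $d_{\LU}(n)$ remains open. The argument for the upper bound gives a degree of order $n\log n/\delta(n)$. By Theorem \ref{thmgap}, a better estimate for $\delta(n)$ cannot lower the exponent $2$.
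\end{remark}

\end{document}
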